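\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\allowdisplaybreaks

\title[Boundary expansions for singular Monge--Amp\`ere]{Optimal regularity and convergent boundary expansions for singular Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
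Let $u$ be the convex solution to
\[\det D^2u=|u|^{-\alpha}\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om,\]
and let $d$ be the distance to $\p\Om$. For $\alpha\in(0,1)$ and a smooth, uniformly convex domain, we prove that $u/d$ is a smooth function of $x$ and $d^{1-\alpha}$ up to the boundary. It is an analytic function of these variables if $\p\Om$ is analytic. For $C^{2,1}$ boundaries, we obtain the optimal regularity $u\in C^{1,1-\alpha}(\overline\Om)$ and $D^2u\in L^{1/\alpha,\infty}(\Om)$. We also prove two-sided Hessian estimates and complete boundary expansions for every $\alpha>0$, including the critical value $\alpha=1$. These hold near any sufficiently regular, positively curved part of the boundary of an arbitrary bounded convex domain.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper describes, to all orders, the boundary behavior of the convex solution to
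\begin{equation}\label{MA}
\det D^2u=|u|^{-\alpha}\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om,
\end{equation}
where $\alpha>0$ and $\Om\subset\R^n$, $n\ge2$, is a bounded convex domain. The problem has a unique convex solution $u\in C^\infty(\Om)\cap C(\overline\Om)$; see \cite[Theorem 1.1]{Le}. We write $d=\dist(\cdot,\p\Om)$. We start with the known results on uniformly convex domains.

\smallskip
If the right-hand side is positive and the data are smooth, the solution is smooth up to the boundary; see Caffarelli--Nirenberg--Spruck \cite{CNS}. Global Schauder estimates under sharp hypotheses are due to Trudinger--Wang \cite{TW} and Savin \cite{S}. For the degenerate right-hand side $|u|^q$, $q>0$, Le and Savin \cite{LS1} proved global $C^{2,\beta}$ regularity, as well as the smoothness of the Monge--Amp\`ere eigenfunctions.

\smallskip
For \eqref{MA} with $\alpha>1$, Lazer and McKenna \cite{LM} showed that $|u|$ is comparable to $d^{\frac{n+1}{n+\alpha}}$. The leading behavior of solutions for more general singular nonlinearities is studied in \cite{M,Z}. For equations modeled on the affine sphere case $\alpha=n+2$, higher regularity and boundary expansions were obtained in \cite{JW,JWZ,JLW}. H. Jian and X. Wang \cite{JXW} proved global analyticity of affine spheres in even dimensions.

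\smallskip
For $\alpha\in(0,1)$, the solution is Lipschitz by work of Mohammed \cite{M}. Savin and Zhang \cite{SZ} described its boundary sections, and proved a pointwise second order expansion at the boundary. Using their description, Le and Savin \cite[Theorem 1.1]{LS2} showed that if $\p\Om\in C^3$, then $u\in C^{1,\beta}(\overline\Om)$ for some $\beta=\beta(n,\alpha,\Om)>0$, and $u\in W^{2,p}(\Om)$ for all $p<1/\alpha$. Recently, Cui, Jian, Li and Liu \cite{CJLL} announced optimal global regularity results for a class of equations that degenerate or blow up at the boundary through $u$ and $d$. Our first theorem sharpens both conclusions of \cite[Theorem 1.1]{LS2}, and identifies the whole singularity of $u$.

\begin{thm}[Global structure for $0<\alpha<1$]\label{thm1}
Let $\alpha\in(0,1)$, let $\Om$ be uniformly convex with $C^{2,1}$ boundary, and let $u$ solve \eqref{MA}.
\begin{enumerate}
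\item[(i)] $u\in C^{1,1-\alpha}(\overline\Om)$. If $\beta>1-\alpha$, then $u$ is not $C^{1,\beta}$ near any boundary point.
\item[(ii)] $C^{-1}d^{-\alpha}\le\|D^2u\|\le Cd^{-\alpha}$ in $\Om$, where $C=C(n,\alpha,\Om)$. Hence $D^2u$ belongs to weak $L^{1/\alpha}(\Om)$ but not to $L^{1/\alpha}(\Om)$.
\item[(iii)] If $\p\Om\in C^\infty$, then there is $F\in C^\infty(\R^n\times\R)$ such that, near $\p\Om$,
\begin{equation}\label{main}
u(x)=-d(x)\,F\big(x,d(x)^{1-\alpha}\big).
\end{equation}
\item[(iv)] If $\p\Om$ is real analytic, then near each $x_0\in\p\Om$, \eqref{main} holds with a function $F$ that is real analytic near $(x_0,0)$. Thus the boundary expansion of $u$ converges.
\end{enumerate}
\end{thm}

Parts (i)--(iii) follow from two local theorems, in which $\alpha>0$ is arbitrary and only a piece $\Gamma$ of the boundary is assumed to be regular. For $x$ near $\Gamma$, let $\pi(x)$ be the nearest boundary point and $\nu(x)$ the outer unit normal at $\pi(x)$. We write $A\approx B$ if $C^{-1}B\le A\le CB$; for symmetric matrices, this is meant in the sense of quadratic forms. Set
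\[
M=\begin{cases}1&\text{if }\alpha<1,\\ |\log d|^{\frac1{n+1}}&\text{if }\alpha=1,\\ d^{\frac{1-\alpha}{n+\alpha}}&\text{if }\alpha>1.\end{cases}
\]

\begin{thm}[Two-sided Hessian estimates]\label{thm2}
Let $\alpha>0$, let $\Om$ be any bounded convex domain, and let $u$ solve \eqref{MA}. Let $\Gamma$ be a relatively open subset of $\p\Om$ which is locally $C^{2,1}$ and has positive Gauss curvature $K$. Then, at all points of $\Om$ close enough to a given compact set $\Gamma'\subset\Gamma$,
\begin{equation}\label{grad}
|u|\approx dM,\qquad |Du|\approx M,\qquad \Big|\frac{Du}{|Du|}-\nu\Big|\le Cd,
\end{equation}
and
\begin{equation}\label{hess}
D^2u\approx M\,I+d^{-\alpha}M^{1-n-\alpha}\,\nu\otimes\nu .
\end{equation}
The constants depend only on $n,\alpha,\Om$ and $\Gamma'$.
\end{thm}

To state the result of all orders, we put, for $\alpha\ne1$,
\[
\gamma=\max\Big\{1,\frac{n+\alpha}{n+1}\Big\},\qquad \kappa=\frac{|1-\alpha|}{\gamma},\qquad
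\chi(s)=\begin{cases}s^\kappa&\text{if $\kappa$ is not an integer},\\ s^\kappa\log s&\text{if $\kappa$ is an integer}.\end{cases}
\]

\begin{thm}[Complete boundary expansions]\label{thm3}
In the setting of Theorem \ref{thm2}, assume that $\Gamma$ is $C^\infty$. Near each point of $\Gamma$, there is a positive $C^\infty$ function $F$ with the following properties.
\begin{enumerate}
\item[(i)] If $\alpha<1$, then $|u|=d\,F(x,d^{1-\alpha})$. The function $a=|Du|$ is smooth and positive on $\Gamma$ and, with $a$ and $K$ evaluated at $\pi(x)$,
\begin{equation}\label{twoterm}
u=-ad+\frac{a^{1-n-\alpha}}{(1-\alpha)(2-\alpha)K}\,d^{2-\alpha}+O(d^2+d^{3-2\alpha}).
\end{equation}
\item[(ii)] If $\alpha=1$ and $\ell=|\log d|$, then
\[|u|=d\,\ell^{\frac1{n+1}}F\Big(\pi(x),\frac1\ell,\frac{\log\ell}{\ell}\Big),\qquad F(\cdot,0,0)=\Big(\frac{n+1}{K}\Big)^{\frac1{n+1}}.\]
\item[(iii)] If $\alpha>1$, then $|u|^\gamma=d\,F(x,\chi(d))$, and $F(\cdot,0)=\gamma\big(\frac{n+1}{(\alpha-1)K}\big)^{\frac1{n+1}}$ on $\Gamma$.
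\end{enumerate}
\end{thm}

Taylor's formula for $F$ turns each of these identities into an expansion of any order, which may be differentiated term by term.

\smallskip
Our main contributions are Theorem \ref{thm1}(iii),(iv), their local smooth counterpart, and the results for $\alpha=1$. To our knowledge, these are new. The other statements are closer to earlier work.
\begin{itemize}
\item We have seen only excerpts of \cite{CJLL}. It may well contain the exponent in Theorem \ref{thm1}(i), for which we claim no priority.
\item The upper bound in Theorem \ref{thm1}(ii) is not stated in \cite{LS2}, but it can be obtained by applying Caffarelli's $C^{2,\beta}$ estimate in the sections described in \cite[Proposition 2.7]{LS2}. That paper also allows rough right-hand sides and nonzero boundary data, which we do not consider.
\item The two terms in \eqref{twoterm}, with remainder $o(d^{2-\alpha})$, correspond to \cite[Theorem 1.3]{SZ}. We also claim no novelty for the size of $u$ in \eqref{grad}.
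\item The case $\alpha>1$ overlaps with \cite{JW,JWZ,JLW}. It is included because the same proof covers it.
\end{itemize}

Our proof does not use a boundary localization theorem. We work with the support function of the level sets of $u$, a classical device (see, e.g., \cite{LoS}) closely related to the hodograph and partial Legendre transforms in \cite{LS1}. The key step is to compare a shear of $\Om$ with a dilation of $\Om$ about a boundary point (Proposition \ref{shear}). This is a version of the mixed derivative estimate of \cite{CNS} that does not require $Du$ to be bounded. It determines the shape of the interior sections, and we then rescale, as in \cite{LS2}, and apply Caffarelli's estimates.

Rotations commute with the transformed equation, and scaling provides an exact barrier for its linearization. These two facts give tangential estimates of all orders, after which the equation can be integrated as an ODE, in the manner of Lee and Melrose \cite{LeeM}. For convergence, we combine Angenent's parameter trick \cite{A} with a singular Cauchy--Kovalevskaya argument in the spirit of Baouendi and Goulaouic \cite{BG}. Convergence for the complex Monge--Amp\`ere equation was studied by Han and Jiang \cite{HJ}.

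\smallskip
Section \ref{S2} contains the comparison argument. Theorem \ref{thm2} and Theorem \ref{thm1}(i),(ii) are proved in Section \ref{S3}. Section \ref{S4} is devoted to the tangential estimates. Theorem \ref{thm3} and Theorem \ref{thm1}(iii) are proved in Section \ref{S5}, and Theorem \ref{thm1}(iv) in Section \ref{S6}.

\section{Affine comparison and geometry of level sets}\label{S2}

From now on, $\Om$, $\Gamma$ and $u$ are as in Theorem \ref{thm2}. For $0\le t<T:=-\min u$ and $\theta\in\R^n$, let
\[
\Om^t=\{x\in\overline\Om:u(x)\le-t\},\qquad h(\theta,t)=\max_{x\in\Om^t}x\cdot\theta,\qquad h_0=h(\cdot,0),\qquad v=h_0-h.
\]
These functions are homogeneous of degree one in $\theta$, and we usually restrict them to $\Sp$. There, $v\to0$ uniformly as $t\to0$. We denote by $D$ the Euclidean gradient in $\theta$ and by $\nabla$ the covariant derivative on $\Sp$. If $f$ is homogeneous of degree one, then on $\Sp$ we have $Df=\nabla f+f\theta$ and $D^2f\,\theta=0$, and the restriction of $D^2f$ to $\theta^\perp$ is
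\[W[f]:=\nabla^2f+fI.\]
We abbreviate $W=W[h]$ and $W_0=W[h_0]$.

The Gauss map is a diffeomorphism from $\Gamma$ onto an open set $U\subset\Sp$, with inverse $Dh_0$. Hence $h_0\in C^{2,1}_{\rm loc}(U)$, $W_0>0$ and $\det W_0=1/K$.

\smallskip
\noindent{\bf Convention.} All estimates are asserted for $\theta$ in an arbitrary compact subset of $U$ and for $t$ small. The constants and the smallness of $t$ may depend on $n$, $\alpha$, $\Om$ and that compact set.

\smallskip
We use the three scales
\[
m(t)=\begin{cases}1&\text{if }\alpha<1,\\ |\log t|^{\frac1{n+1}}&\text{if }\alpha=1,\\ t^{\frac{1-\alpha}{n+1}}&\text{if }\alpha>1,\end{cases}
\qquad \rho(t)=\frac tm,\qquad r(t)=\big(t^{2-\alpha}m^{-n-2}\big)^{1/2}.
\]
They will measure, respectively, the gradient, the distance to the boundary, and the tangential width of a section at the level $u=-t$. Each takes comparable values at $t$ and $2t$. In the three cases, $r^2/\rho$ equals $t^{1-\alpha}$, $|\log t|^{-1}$ and $1$. Therefore
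\begin{equation}\label{scales}
r^2\le\rho,\qquad \rho/r\le\rho^{\sigma_0},\qquad\text{where }\sigma_0:=\tfrac14\min\{\alpha,1\}.
\end{equation}

\subsection{The equation for the support function}
Since $D^2u>0$, the map $x\mapsto(Du/|Du|,-u)$ is a diffeomorphism from $\Om$ minus the minimum point of $u$ onto $\Sp\times(0,T)$. Its inverse is $x=Dh(\theta,t)$, and $W>0$. Differentiating $u(Dh)=-t$ in $t$ gives
\begin{equation}\label{vt}
v_t=1/|Du|.
\end{equation}

Fix $e\in\Sp$ and choose coordinates $x=(x',x_n)$ with $e=e_n$. The map $x\mapsto(x',-u(x))$ is injective on $\{u_n>0\}$. On its image, we define $\phi$ by
\[u\big(x',-\phi(x',\tau)\big)=-\tau.\]
Let $J$ be the Jacobian matrix of $(x',\tau)\mapsto(x',-\phi)$. Differentiation gives
\begin{equation}\label{phiu}
\phi_\tau=1/u_n,\qquad D_{x'}\phi=D_{x'}u/u_n,\qquad J^T(D^2u)J=u_nD^2\phi .
\end{equation}
Thus $D^2\phi>0$ and, because $|\det J|=\phi_\tau$,
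\begin{equation}\label{phieq}
\det D^2\phi=\tau^{-\alpha}\phi_\tau^{\,n+2}.
\end{equation}
With $\xi=D_{x'}\phi$, the vector $(\xi,1)$ is an outer normal to $\Om^\tau$ at $(x',-\phi)$. Consequently,
\[\phi^*(\xi,\tau):=h\big((\xi,1),\tau\big)=\xi\cdot x'-\phi(x',\tau)\]
is the partial Legendre transform of $\phi$. In particular,
\[
x'=D_\xi\phi^*,\qquad \phi^*_\tau=-\phi_\tau,\qquad D^2_\xi\phi^*=(D^2_{x'}\phi)^{-1},\qquad \det D^2\phi=-\phi^*_{\tau\tau}/\det D_\xi^2\phi^*,
\]
and \eqref{phieq} becomes
\begin{equation}\label{stareq}
-\phi^*_{\tau\tau}=\tau^{-\alpha}(-\phi^*_\tau)^{n+2}\det D^2_\xi\phi^*.
\end{equation}
In the coordinates $\theta=(\xi,1)/\mu$ on the sphere, where $\mu=(1+|\xi|^2)^{1/2}$, homogeneity gives
\begin{equation}\label{gnom}
v_t=-\phi^*_\tau/\mu,\qquad W_{ij}=\phi^*_{\xi_i\xi_j}/\mu.
\end{equation}
We evaluate \eqref{stareq} at $\xi=0$. Since $e$ is arbitrary, we obtain
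\begin{equation}\label{veq}
v_{tt}=t^{-\alpha}v_t^{\,n+2}\det W\qquad\text{on }\Sp\times(0,T).
\end{equation}
Equivalently,
\begin{equation}\label{ode}
\p_t\big(v_t^{-n-1}\big)=-(n+1)\,t^{-\alpha}\det W.
\end{equation}

\subsection{Comparison with affine images}

\begin{lem}[Comparison]\label{comp}
If $\Om_1\subset\Om_2$ are bounded convex domains, then the corresponding solutions of \eqref{MA} satisfy $u_2\le u_1$ in $\Om_1$, and so $\Om_1^t\subset\Om_2^t$. If $A$ is an invertible matrix and $b\in\R^n$, then the function $h$ associated with $A\Om+b$ is
\[h\big(A^T\theta,\ |\det A|^{-\frac2{n+\alpha}}t\big)+b\cdot\theta.\]
\end{lem}

\begin{proof}
A positive maximum of $u_2-u_1$ over $\overline{\Om_1}$ would be attained at an interior point. There $D^2u_2\le D^2u_1$, so $|u_2|^{-\alpha}\le|u_1|^{-\alpha}$, which contradicts $u_1<u_2<0$. For the second assertion, note that $|\det A|^{\frac2{n+\alpha}}u(A^{-1}(x-b))$ solves \eqref{MA} in $A\Om+b$.
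\end{proof}

Let $e$ lie in a compact subset of $U$, and move the origin to the boundary point $Dh_0(e)$. This does not change $v$. There are constants $R_1,R_2>0$ such that
\begin{equation}\label{balls}
\tfrac12R_1|\theta-e|^2\le h_0(\theta)\le\tfrac12R_2|\theta-e|^2\qquad\text{for all }\theta\in\Sp.
\end{equation}
For $\theta$ near $e$, this follows from $W_0(e)>0$. For the other $\theta$, it follows by compactness, because $e$ is the only outer unit normal to $\Om$ at the origin. Geometrically, \eqref{balls} says that $B_{R_1}(-R_1e)\subset\Om\subset B_{R_2}(-R_2e)$.

\begin{lem}[Size of $v$]\label{size}
We have $v\approx\rho$ and $v_t\approx1/m$.
\end{lem}

\begin{proof}
For a ball $B_R(0)$, the solution is radial, $\det W=h^{n-1}$, and $h\to R$ as $t\to0$. Integrating \eqref{ode} from $t$ to a fixed small level gives $v_t^{-n-1}\approx m^{n+1}$, and then $v\approx\rho$. In the general case, Lemma \ref{comp} and \eqref{balls} place $v(e,t)$ between the corresponding quantities for two balls, so $v\approx\rho$. By \eqref{veq}, $v$ is convex in $t$. Hence $v(e,t)/t\le v_t(e,t)\le v(e,2t)/t$.
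\end{proof}

The next estimate says that the point of $\p\Om^t$ with normal $\theta$ lies within $C\rho$ of the point of $\p\Om$ with the same normal.

\begin{prop}[Tangential gradient estimate]\label{shear}
We have $|Dv|\le C\rho$.
\end{prop}

\begin{proof}
Fix $e$ and the origin as above. Let $\eta\perp e$ be a unit vector. For small $\e>0$, set
\[A_\e x=x+\e(x\cdot\eta)e,\qquad b=D^2h_0(e)\eta.\]
Then $\det A_\e=1$, $A_\e^T\theta=\theta+\e(\theta\cdot e)\eta$, and $b\cdot e=0$. We claim that
\begin{equation}\label{shear1}
h_0(A_\e^T\theta)-\e\,b\cdot\theta\le h_0(\theta)+C\e|\theta-e|^2+C\e^2\qquad\text{on }\Sp.
\end{equation}
In a fixed neighborhood of $e$, the $C^{2,1}$ regularity of $h_0$ and $Dh_0(e)=0$ give
\[
h_0(A_\e^T\theta)=h_0(\theta)+\e(\theta\cdot e)\,\eta\cdot Dh_0(\theta)+O(\e^2),\qquad \eta\cdot Dh_0(\theta)=b\cdot\theta+O(|\theta-e|^2).
\]
Since $\theta\cdot e=1-|\theta-e|^2/2$, the claim holds there. Outside that neighborhood, it holds because $h_0$ is Lipschitz.

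By \eqref{balls}, $|\theta-e|^2\le 2h_0/R_1$ and $R_1\le h_0+R_1e\cdot\theta$. So, for a suitable $C_1$, the right-hand side of \eqref{shear1} is at most
\[\lambda h_0(\theta)+C_1R_1\e^2\,e\cdot\theta,\qquad\text{where }\lambda=1+C_1\e+C_1\e^2.\]
This inequality between support functions means that
\[A_\e\Om-\e b\ \subset\ \lambda\Om+C_1R_1\e^2e.\]
We apply Lemma \ref{comp} to these two domains and evaluate at $\theta=e$:
\[h(e+\e\eta,t)\le\lambda\,h\big(e,\lambda^{-\frac{2n}{n+\alpha}}t\big)+C_1R_1\e^2.\]
The two sides agree at $\e=0$. Comparing their derivatives there, and using $h(e,t)\le0$, we get
\[\eta\cdot Dh(e,t)\le C_1\Big(h(e,t)+\frac{2n}{n+\alpha}\,tv_t(e,t)\Big)\le C\rho.\]
Since $\eta$ is arbitrary and $Dh_0(e)=0$, this gives $|\nabla v(e,t)|\le C\rho$. The remaining component of $Dv$ is $v$, which is bounded by Lemma \ref{size}.
\end{proof}

\section{Second order derivative estimates}\label{S3}

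Here we prove Theorem \ref{thm2} and Theorem \ref{thm1}(i),(ii). For a function or tensor $f(\theta,t)$ and a positive weight $g(t)$, we write
\[
f=O_*(g)\qquad\text{if}\qquad|\nabla^j(t\p_t)^if|\le C_{ij}\,g\,r^{-j}\quad\text{for all }i,j\ge0.
\]
Weights multiply under products. If $f=O_*(g)$, then $\nabla f=O_*(g/r)$. If in addition $f\approx g$, then $1/f=O_*(1/g)$.

\begin{prop}[Estimates at the scale of a section]\label{int}
We have
\[W\approx I,\qquad W=O_*(1),\qquad v_t=O_*(1/m).\]
Moreover, at the point $x=Dh(\theta,t)$,
\begin{equation}\label{hess2}
D^2u\approx m\big(I+(r/\rho)^2\,\theta\otimes\theta\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $(e,t)$, and choose coordinates with $e=e_n$ and $Dh_0(e)=0$. Below, $m,\rho,r$ are evaluated at $t$. Let $\phi$ and $\phi^*$ be as in Section \ref{S2}, and let $H_0=W_0(e)$.

\smallskip
\noindent{\bf Step 1.} Rescaling. By Proposition \ref{shear}, for small $|\xi|$ and $|\tau-t|\le t/2$,
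\begin{equation}\label{xi}
D_\xi\phi^*(\xi,\tau)=H_0\xi+O(|\xi|^2+\rho).
\end{equation}
In particular, $y':=D_\xi\phi^*(0,t)=O(\rho)$. Let $|x'-y'|\le r$. By \eqref{xi} and \eqref{scales}, the function $\xi\mapsto\phi^*(\xi,\tau)-x'\cdot\xi$ has positive radial derivative on $|\xi|=C_0r$ if $C_0$ is a large constant. It therefore has a critical point with $|\xi|<C_0r$. It follows that $\phi$ is defined at $(x',\tau)$, and that
\begin{equation}\label{xi2}
D_{x'}\phi=H_0^{-1}(x'-y')+O(\rho),\qquad \phi_\tau\approx1/m.
\end{equation}
Here we used \eqref{xi} with $r^2\le\rho$, and Lemma \ref{size} with \eqref{gnom}.

On the cylinder $Q=\{|z'|\le1,\ |z_n|\le1/2\}$, define
\[w(z)=r^{-2}\big[\phi(y'+rz',t+tz_n)-\phi(y',t)-t\phi_\tau(y',t)z_n\big].\]
Since $D_{x'}\phi(y',t)=0$, the convex function $w$ satisfies $w\ge w(0)=0$. Let $a_0=m\phi_\tau(y',t)$. By \eqref{phieq} and the definition of $r$,
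\begin{equation}\label{weq}
\det D^2w=(1+z_n)^{-\alpha}\Big(a_0+\frac{r^2}{\rho}w_n\Big)^{n+2},\qquad a_0+\frac{r^2}\rho w_n=m\phi_\tau\approx1.
\end{equation}
Integrating the first relation in \eqref{xi2} gives
\begin{equation}\label{split}
w(z)=w(0,z_n)+\tfrac12H_0^{-1}z'\cdot z'+O(\rho/r)\qquad\text{in }Q.
\end{equation}

\smallskip
\noindent{\bf Step 2.} We show that $w\ge c$ on $\p Q$. Let $\delta=\max\{w(0,1/2),\rho/r\}$, and suppose that $\delta<1$. By convexity and \eqref{split},
\[0\le w\le C\delta\qquad\text{in }\{|z'|\le\sqrt\delta,\ 0\le z_n\le1/2\}.\]
This set contains an ellipsoid $E$ with $|E|\ge c\delta^{\frac{n-1}2}$. Since $\det D^2w\ge c$, comparison with a quadratic polynomial that is constant on $\p E$ shows that the oscillation of $w$ in $E$ is at least $c|E|^{2/n}$. Thus $C\delta\ge c\delta^{\frac{n-1}n}$, that is, $\delta\ge c$.

As $\rho/r\to0$, we conclude that $w(0,1/2)\ge c$ for small $t$. The same argument gives $w(0,-1/2)\ge c$. Now \eqref{split} yields $w\ge2c_0$ on all of $\p Q$, for a constant $c_0>0$.

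\smallskip
\noindent{\bf Step 3.} Interior estimates. The section $S=\{w<c_0\}$ is compactly contained in $Q$, and $\det D^2w\approx1$ in $S$. The Aleksandrov maximum principle gives
\[(c_0-w(z))^n\le C\dist(z,\p S)\qquad\text{in }S.\]
Hence $S$ contains a ball $B_{c_1}(0)$, and $S'=\{w<c_0/2\}$ stays at a fixed distance from $\p S$. By convexity, $S'\supset B_{c_1/2}(0)$.

We recall Caffarelli's estimates \cite{Ca1,Ca2}. Suppose that a convex function is constant on the boundary of a convex set lying between two fixed balls, and that its Hessian determinant lies between two positive constants. Then it satisfies interior $C^{1,\beta}$ estimates for some $\beta>0$. If the determinant is also bounded in $C^\beta$, then it satisfies interior $C^{2,\beta}$ estimates.

The first estimate, applied in $S$, bounds the right-hand side of \eqref{weq} in $C^\beta(S')$, because $r^2/\rho\le1$. The second, applied in $S'$, bounds $w$ in $C^{2,\beta}(B_{c_1/4})$. Differentiating \eqref{weq} and using Schauder estimates, we obtain
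\begin{equation}\label{west}
D^2w\approx I,\qquad |D^kw|\le C_k\quad(k\ge0)\qquad\text{in }B_{c_1/8}.
\end{equation}

\smallskip
\noindent{\bf Step 4.} Conclusion. Up to an affine function, the partial Legendre transform of $w$ in $z'$ is $(\xi,z_n)\mapsto r^{-2}\phi^*(r\xi,t+tz_n)$. By \eqref{west} and the inverse function theorem,
\[
D_\xi^2\phi^*(0,t)\approx I,\qquad |D_\xi^j\p_\tau^i\phi^*(0,t)|\le C_{ij}\,r^{2-j}t^{-i}\quad\text{for }i+j\ge2.
\]
The assertions on $W$ and $v_t$ now follow from \eqref{gnom}, Lemma \ref{size} and $r^2/t\le1/m$.

Finally, at $(y',t)$ we have $D^2\phi\approx\diag(1,\dots,1,r^2/t^2)$, $J=\diag(1,\dots,1,-1/u_n)$ and $u_n\approx m$. So \eqref{phiu} gives $D^2u\approx m\diag(1,\dots,1,r^2/\rho^2)$. This is \eqref{hess2}, since $r\ge\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $t=-u(x)$ and $\theta=Du(x)/|Du(x)|$, so that $x\cdot\theta=h(\theta,t)$. If $x$ tends to a point of $\Gamma$, then $t\to0$, and every limit of $\theta$ is an outer normal to $\Om$ at that point. Hence, for $x$ near $\Gamma'$, both $\theta$ and $\nu=\nu(x)$ lie in a compact subset of $U$.

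By Proposition \ref{shear}, $|x-Dh_0(\theta)|\le C\rho$. Therefore $d\le C\rho$ and $|\pi(x)-Dh_0(\theta)|\le C\rho$, and so $|\nu-\theta|\le C\rho$. On the other hand,
\[d=h_0(\nu)-x\cdot\nu\ge v(\nu,t)\ge c\rho.\]
Thus $d\approx\rho(t)$, which implies $m\approx M$ and $t\approx dM$. Together with \eqref{vt} and Lemma \ref{size}, this proves \eqref{grad}.

Since $(r/\rho)|\theta-\nu|\le Cr$ is small, we may replace $\theta$ by $\nu$ in \eqref{hess2}. Then \eqref{hess} follows from
\[m\,r^2/\rho^2=t^{-\alpha}m^{1-n}\approx d^{-\alpha}M^{1-n-\alpha}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i),(ii)]
Take $\Gamma'=\Gamma=\p\Om$. Here $M=1$, and $D^2u\approx I$ on compact subsets of $\Om$. So \eqref{hess} gives $\|D^2u\|\approx d^{-\alpha}$ in $\Om$. Hence $|\{\|D^2u\|>\lambda\}|\approx\lambda^{-1/\alpha}$ for large $\lambda$, and (ii) follows.

Fix $\bar x\in\Om$. For $x\in\Om$ and $s\in(0,1)$, let $x_s=(1-s)x+s\bar x$. Since $d$ is concave, $d(x_s)\ge cs$. Let $x,y\in\Om$ with $\delta=|x-y|<1$. Integrating $D^2u$ along the segments $[x,x_\delta]$, $[x_\delta,y_\delta]$ and $[y_\delta,y]$, we find
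\[|Du(x)-Du(y)|\le C\int_0^\delta s^{-\alpha}\,ds+C\delta\cdot\delta^{-\alpha}\le C\delta^{1-\alpha}.\]
Thus $u\in C^{1,1-\alpha}(\overline\Om)$. Conversely, let $x_0\in\p\Om$ have outer normal $\nu$. The bound $u_{\nu\nu}\ge cd^{-\alpha}$ from \eqref{hess} gives $u_\nu(x_0)-u_\nu(x_0-s\nu)\ge cs^{1-\alpha}$ for small $s>0$. This excludes every larger exponent.
\end{proof}

\begin{rem}
The curvature hypothesis on $\Gamma$ cannot simply be dropped; compare \cite[Theorem 1.1(iii)]{Le}. Suppose that $\p\Om$ contains an $(n-1)$-dimensional disc, and let $x$ lie at a small distance $d$ above its center. Then $\Om$ contains an ellipsoid centered at $x$ with semi-axes $c,\dots,c,d/2$. Lemma \ref{comp} gives $|u(x)|\ge c\,d^{\frac2{n+\alpha}}$, which violates \eqref{grad} for every $\alpha>0$.
\end{rem}

\section{Tangential estimates of all orders}\label{S4}

In the rest of the paper, $\Gamma$ is smooth, so $h_0\in C^\infty(U)$. Our aim is to remove the loss $r^{-j}$ from the estimates of Section \ref{S3}. We write
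\[f=\cO(g)\qquad\text{if}\qquad|\nabla^j(t\p_t)^if|\le C_{ij}\,g\quad\text{for all }i,j\ge0.\]

\begin{prop}[Smooth convergence of level sets]\label{conormal}
We have $v=\cO(\rho)$.
\end{prop}

The proof uses the linearization of the logarithm of \eqref{veq},
\[P\psi:=\frac{\psi_{tt}}{v_{tt}}-(n+2)\frac{\psi_t}{v_t}+W^{ij}W[\psi]_{ij},\qquad (W^{ij})=W^{-1}.\]
By \eqref{veq}, Lemma \ref{size} and Proposition \ref{int},
\begin{equation}\label{vtt}
t^2v_{tt}\approx r^2,\qquad t^2v_{tt}=O_*(r^2).
\end{equation}
Put $g_\sigma=\rho^\sigma/r^2$ for $0<\sigma<1$, and $g_1=1$. By \eqref{scales}, $1\le g_\sigma\le\rho^\sigma/r^2$ for all $\sigma\in(0,1]$.

\begin{lem}[Decay for the linearized equation]\label{lin}
Let $0<\sigma\le1$. Suppose that $\psi$ is smooth in $U\times(0,T)$ and tends to $0$ locally uniformly in $U$ as $t\to0$. If $P\psi=O_*(g_\sigma)$, then $\psi=O_*(\rho^\sigma)$.
\end{lem}

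\begin{proof}
{\bf Step 1.} Barriers. Let $\zeta=tv_t\approx\rho$. Applying $t\p_t$ to the logarithm of \eqref{veq} gives
\[\frac{tv_{ttt}}{v_{tt}}-(n+2)\frac{tv_{tt}}{v_t}+W^{ij}W[\zeta]_{ij}=-\alpha.\]
Since $\zeta_t=v_t+tv_{tt}$ and $\zeta_{tt}=2v_{tt}+tv_{ttt}$, this says that
\[P\zeta=-(n+\alpha).\]
For $0<\sigma<1$, we compute
\[
P\zeta^\sigma=\sigma\zeta^{\sigma-1}P\zeta-\sigma(1-\sigma)\zeta^{\sigma-2}\Big(\frac{\zeta_t^2}{v_{tt}}+W^{ij}\zeta_i\zeta_j\Big)+(1-\sigma)\zeta^\sigma\tr W^{-1}.
\]
We have $\zeta_t/\zeta\ge1/t$ and $\tr W^{-1}\le C$. So, by \eqref{vtt}, for each $\sigma\in(0,1]$ and for small $t$,
\begin{equation}\label{barrier}
P\zeta^\sigma\le-c_\sigma g_\sigma.
\end{equation}
As $g_{1/2}\to\infty$ when $t\to0$, the function $Z=1+\zeta^{1/2}\geq1$ satisfies $PZ<0$ for small $t$.

\smallskip
\noindent{\bf Step 2.} The pointwise bound. Let $U_1\Subset U_2\Subset U$ be open sets, let $t_1$ be small, and let $e\in U_1$. On $\overline{U_2}\times(0,t_1]$, consider
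\[\Phi=A_1\zeta^\sigma+A_2|\theta-e|^2\pm\psi.\]
The function $\psi$ is bounded on this set, so we can choose $A_2$ such that $\Phi\ge0$ for $\theta\in\p U_2$. Since $P|\theta-e|^2\le C\le Cg_\sigma$, by \eqref{barrier} we can then choose $A_1$ such that $P\Phi\le0$, and $\Phi\ge0$ for $t=t_1$. Both constants are independent of $e$. Also, $\liminf_{t\to0}\Phi\ge0$ uniformly.

If $\Phi$ were negative somewhere, then $\Phi/Z$ would have an interior minimum $-\e<0$. At that point, the nonnegative function $\Phi+\e Z$ vanishes, so $P(\Phi+\e Z)\ge0$. This contradicts $P\Phi\le0$ and $PZ<0$. Hence $\Phi\ge0$, and taking $\theta=e$ gives $|\psi(e,t)|\le C\rho^\sigma$.

\smallskip
\noindent{\bf Step 3.} Derivatives. Near a given point $(e,t)$, use the variables $z'=\xi/r(t)$ and $z_n=(\tau-t)/t$, where $\xi$ is as in \eqref{gnom} and $\tau$ is the level. By Proposition \ref{int}, \eqref{vtt} and $r^2/(tv_t)\le C$, the operator $r(t)^2P$ is uniformly elliptic in $\{|z|<1/2\}$, and all derivatives of its coefficients are bounded. Since $r^2g_\sigma\le\rho^\sigma$, the interior Schauder estimates give $\psi=O_*(\rho^\sigma)$.
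\end{proof}

\begin{proof}[Proof of Proposition \ref{conormal}]
Let $X^k$ stand for any composition of $k$ of the rotation fields $\theta_i\p_{\theta_j}-\theta_j\p_{\theta_i}$. These fields span every tangent space of $\Sp$. So $\nabla^jf$ is a linear combination, with smooth coefficients, of the functions $X^kf$ with $k\le j$. It therefore suffices to prove that
\begin{equation}\label{ind}
X^kv=O_*(\rho)\qquad\text{for all }k\ge0.
\end{equation}
For $k=0$, this follows from $|v|+|\nabla v|\le C\rho$, $v_t=O_*(1/m)$, $W[v]=W_0-W=O_*(1)$ and $r^2\le\rho$. Let $k\ge1$, and assume \eqref{ind} for all smaller orders.

\smallskip
\noindent{\bf Step 1.} The equation for $\psi=X^kv$. Let $\mathcal D$ be the symmetric multilinear form on symmetric $(n-1)\times(n-1)$ matrices with $\mathcal D(A,\dots,A)=\det A$. Since rotations are isometries of the sphere,
\[X\,\mathcal D(W[f_1],\dots,W[f_{n-1}])=\sum_l\mathcal D(W[f_1],\dots,W[Xf_l],\dots,W[f_{n-1}]).\]
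We apply $X^k$ to \eqref{veq} and divide by $v_{tt}$. This gives
\[P\psi=W^{ij}W[X^kh_0]_{ij}+\mathcal R.\]
Here $\mathcal R=0$ if $k=1$. For $k\ge2$, $\mathcal R$ is a finite sum of terms
\begin{equation}\label{terms}
\frac{\mathcal D\big(W[X^{b_1}h],\dots,W[X^{b_{n-1}}h]\big)}{\det W}\ \prod_{l=1}^{n+2}\frac{X^{a_l}v_t}{v_t},
\end{equation}
where $\sum a_l+\sum b_l=k$ and all $a_l,b_l\le k-1$.

\smallskip
\noindent{\bf Step 2.} The size of $P\psi$. Suppose that, for some $\sigma\in(0,1)$,
\begin{equation}\label{sig}
X^kv=O_*(\rho^\sigma)\qquad\text{for all compositions }X^k.
\end{equation}
This is true for $\sigma=\sigma_0$, because the induction hypothesis gives $X^kv=O_*(\rho/r)$. In particular, $\psi\to0$ as $t\to0$.

In \eqref{terms}, each factor $X^{a_l}v_t/v_t$ is $O_*(1)$ by the induction hypothesis. If $b\le k-2$, then $W[X^bv]$ is a combination of the functions $X^av$ with $a\le k$, so $W[X^bh]=O_*(1)$. Similarly, $W[X^{k-1}v]$ is a combination of these functions and their first derivatives, so $W[X^{k-1}h]=O_*(1+\rho^\sigma/r)$. At most two of the $b_l$ can equal $k-1$. Therefore
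\begin{equation}\label{rhs}
P\psi=O_*\big(1+\rho^{2\sigma}/r^2\big).
\end{equation}

\smallskip
\noindent{\bf Step 3.} Iteration. Let $\sigma'=\min\{2\sigma,1-\sigma_0\}$. By \eqref{rhs}, $P\psi=O_*(g_{\sigma'})$, so Lemma \ref{lin} gives \eqref{sig} with $\sigma'$ in place of $\sigma$. After finitely many steps, \eqref{sig} holds with $\sigma=1-\sigma_0$. For this value, $\rho^\sigma\le r$ by \eqref{scales}, and \eqref{rhs} becomes $P\psi=O_*(1)$. Lemma \ref{lin} with exponent $1$ now gives \eqref{ind}.
\end{proof}

\section{Boundary expansions}\label{S5}

We now prove Theorem \ref{thm3} and Theorem \ref{thm1}(iii). Fix $x_0\in\Gamma$, and let $\theta$ range over a small ball in $U$ centered at $\theta_0=\nu(x_0)$. By Theorem \ref{thm2}, $(\theta,t)\to(\theta_0,0)$ as $x\to x_0$. We extend $d$ across $\Gamma$ as the signed distance, so that $d$ and $\pi$ are smooth near $x_0$.

\subsection{The case $\alpha\neq1$}\label{S51}
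We use the variable $s=\rho=t^\gamma$. Since $t\p_t=\gamma s\p_s$, the meaning of $\cO$ is unchanged. By a \emph{polynomial} we mean a polynomial in $s$ and $\chi(s)$ whose coefficients are smooth functions of $\theta$. For real $N\ge0$, let $\cA_N$ be the set of functions of the form
\[\text{polynomial}+\cO(s^N).\]
This is an algebra, and it is closed under differentiation in $\theta$. Moreover, $\cA_0$ consists of the functions that are $\cO(1)$. We need two further properties.

First, if $f\in\cA_N$ and $f\ge c>0$, then every real power of $f$ is in $\cA_N$. For $N=0$, this is the chain rule. For $N>0$, write $f=f_0(\theta)+f_1$ with $f_1\in\cA_N$ and $f_1=\cO(s^\delta)$ for some $\delta>0$, and apply Taylor's formula at $f_0$.

Second, the averaging operator $f\mapsto s^{-1}\int_0^sf$ preserves $\cA_N$. This is clear for the remainder, and for monomials when $\kappa$ is not an integer. If $\kappa$ is an integer, the average of $s^j\chi^k$ is a combination of the functions
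\begin{equation}\label{logs}
s^{j+k\kappa}(\log s)^i=s^{j+(k-i)\kappa}\chi^i,\qquad0\le i\le k,
\end{equation}
which are again monomials.

\begin{lem}[Expansion of the support function]\label{expand}
There is a smooth function $H(\theta,s,z)$, defined near $(\theta_0,0,0)$, such that $H>0$ and $v=sH(\theta,s,\chi(s))$.
\end{lem}

\begin{proof}
Let $q=(mv_t)^{-n-1}$. By Lemma \ref{size} and Proposition \ref{conormal}, $q\approx1$ and $q\in\cA_0$. Also,
\begin{equation}\label{vs}
v_s=\gamma^{-1}q^{-\frac1{n+1}},
\end{equation}
and \eqref{ode} takes the form
\begin{align}
sq_s&=-(n+1)s^\kappa\det W&&\text{if }\alpha<1,\label{q1}\\
sq_s-\kappa q&=-\frac{n+1}\gamma\det W&&\text{if }\alpha>1.\label{q2}
\end{align}

\smallskip
\noindent{\bf Step 1.} We show that $q\in\cA_N$ implies $q\in\cA_{N+1/2}$. By \eqref{vs} and the two properties above, $v/s\in\cA_N$. Since $W=W_0-W[v]$,
\begin{equation}\label{detW}
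\det W=\det W_0+sf,\qquad f\in\cA_N.
\end{equation}

Let $\alpha<1$, so that $\chi=s^\kappa$. Because $\kappa>0$, \eqref{q1} shows that $q(\cdot,s)$ converges in $C^\infty$ as $s\to0$. Integrating \eqref{q1} from $0$ and using \eqref{detW}, we obtain $q\in\cA_{N+1}$.

Let $\alpha>1$, and choose $N'\in\{N+\frac12,N+1\}$ with $N'\ne\kappa$. By \eqref{detW}, the right-hand side of \eqref{q2} is the sum of a function of $\theta$, of monomials $s^j\chi^k$ with $j\ge1$ and smooth coefficients, and of a remainder $E=\cO(s^{N'})$. We invert $s\p_s-\kappa$ on each term.
\begin{itemize}
\item A monomial with $j+k\kappa\ne\kappa$, including the constant one, has a polynomial preimage. In the logarithmic case, this holds because $s\p_s-\kappa$ is invertible on the span of the functions \eqref{logs}.
\item If $j\ge1$ and $j+k\kappa=\kappa$, then $k=0$ and $\kappa=j$ is an integer. A preimage is $s^\kappa\log s=\chi$.
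\item A preimage of $E$ is $s^\kappa\int_{s_*}^s\lambda^{-\kappa-1}E(\theta,\lambda)\,d\lambda$, where $s_*=0$ if $N'>\kappa$, and $s_*$ is a fixed small positive number if $N'<\kappa$. It is $\cO(s^{N'})$.
\end{itemize}
The function $q$ differs from the sum of these preimages by $b(\theta)s^\kappa$. Evaluating at a fixed $s>0$ shows that $b$ is smooth, so this difference is a polynomial too. Thus $q\in\cA_{N'}$.

It follows that $q$ and $v/s$ belong to $\cA_N$ for every $N$.

\smallskip
\noindent{\bf Step 2.} Summation. For $N=0,1,\dots$, choose polynomials $p_N(\theta,s,z)$ such that $v/s-p_N(\theta,s,\chi(s))=\cO(s^N)$. On the curve $z=\chi(s)$, the difference $p_{N+1}-p_N$ is $O(s^N)$, and it is a finite sum of terms $b(\theta)s^\lambda(\log s)^i$. Once like terms are combined, only those with $\lambda\ge N$ remain. So we may modify the $p_N$ successively, without changing their values on this curve, in such a way that $p_{N+1}-p_N$ contains only monomials $s^jz^k$ with $j+k\kappa\ge N$.

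The $p_N$ then converge to a formal power series in $(s,z)$. By Borel's lemma, it is the Taylor series of a smooth function $H_1(\theta,s,z)$. The difference
\[H_2(\theta,s)=v/s-H_1(\theta,s,\chi(s))\]
is $\cO(s^N)$ for every $N$. Hence it extends by zero to a smooth function across $s=0$. We take $H=H_1+H_2$, which is positive near $(\theta_0,0,0)$ because $v\approx s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i),(iii) and Theorem \ref{thm1}(iii)]
By Lemma \ref{expand}, the point with coordinates $(\theta,t)$ is
\begin{equation}\label{xmap}
x=Dh_0(\theta)-s\,(H\theta+\nabla H)(\theta,s,z),\qquad z=\chi(s).
\end{equation}
Regard the right-hand side as a smooth function of independent variables $(\theta,s,z)$. At $Dh_0(\theta)$, the function $d$ vanishes and has gradient $-\theta$. Therefore
\[d(x)=s\Delta(\theta,s,z),\qquad\pi(x)=\Pi(\theta,s,z),\]
where $\Delta$ and $\Pi$ are smooth, $\Delta=H>0$ at $s=0$, and $\Pi=Dh_0(\theta)$ at $s=0$. When $z=\chi(s)$, we have $\chi(d)=Y(\theta,s,z)$, where
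\[
Y=\Delta^\kappa z\quad\text{if $\kappa$ is not an integer},\qquad Y=\Delta^\kappa(z+s^\kappa\log\Delta)\quad\text{if $\kappa$ is an integer}.
\]
In both cases, $Y$ is smooth. At $(\theta_0,0,0)$, the derivatives of the map $(\Pi,s\Delta,Y)$ in $\theta$, $s$ and $z$ are
\[(W_0,0,0),\qquad(*,\Delta,*),\qquad(0,0,\Delta^\kappa).\]
So this map is a local diffeomorphism into $\Gamma\times\R^2$. Consequently, $1/\Delta$ is a smooth function of $(\pi(x),d,\chi(d))$, and hence of $(x,\chi(d))$. Calling this function $F$, we obtain
\[|u|^\gamma=s=d\,F(x,\chi(d)).\]

It remains to identify the leading coefficients. If $\alpha>1$, then \eqref{q2} gives $q(\theta,0)=\frac{n+1}{(\alpha-1)K}$. By \eqref{vs}, $F(\cdot,0)=\gamma\,q(\theta,0)^{\frac1{n+1}}$ on $\Gamma$, as claimed.

If $\alpha<1$, then $q=|Du|^{n+1}$, so $a=q(\theta,0)^{\frac1{n+1}}$ is smooth and positive. From \eqref{q1} and \eqref{vs},
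\[
q=a^{n+1}-\frac{(n+1)\,t^{1-\alpha}}{(1-\alpha)K}+O(t^{2-\alpha}),\qquad
v=\frac ta+\frac{a^{-n-2}\,t^{2-\alpha}}{(1-\alpha)(2-\alpha)K}+O(t^{3-2\alpha}).
\]
By \eqref{xmap}, $d=v+O(t^2)$ and $\pi(x)=Dh_0(\theta)+O(t)$. Solving for $t=-u$ gives \eqref{twoterm}.

Finally, when $\Gamma=\p\Om$, a partition of unity in $x$ combines the local functions $F$ into a single one. This proves Theorem \ref{thm1}(iii).
\end{proof}

\subsection{The critical case $\alpha=1$}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
Let $L=|\log t|$ and $y=1/L$. Since $\p_y=L^2\,t\p_t$, any function that is $\cO(t)$ is smooth in $(\theta,y)$ up to $y=0$, and vanishes there to infinite order. This applies in particular to $\rho=tL^{-\frac1{n+1}}$.

By Proposition \ref{conormal}, $\det W=1/K+\cO(t)$. Integrating \eqref{ode}, we get
\[v_t^{-n-1}=\frac{n+1}K\,L+b(\theta)+\cO(t),\]
with $b$ smooth. Hence $v_t=L^{-\frac1{n+1}}G(\theta,y)$, where $G$ is smooth up to $y=0$ and $G(\theta,0)=(K/(n+1))^{\frac1{n+1}}$. The substitution $\tau=t\exp(-\lambda)$ in $v=\int_0^tv_t(\theta,\tau)\,d\tau$ gives
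\[
v=\rho H(\theta,y),\qquad H(\theta,y)=\int_0^\infty \exp(-\lambda)(1+\lambda y)^{-\frac1{n+1}}\,G\Big(\theta,\frac y{1+\lambda y}\Big)\,d\lambda.
\]
Differentiation under the integral sign shows that $H$ is smooth up to $y=0$, with $H(\theta,0)=G(\theta,0)$. We extend $H$ and $\rho$ smoothly to $y<0$.

As in the previous proof, $x=Dh_0(\theta)-\rho(H\theta+\nabla H)$. So $d=\rho\Delta(\theta,y)$ and $\pi(x)=\Pi(\theta,y)$, where $\Delta$ and $\Pi$ are smooth, $\Delta(\theta,0)=G(\theta,0)$, and $\Pi(\theta,0)=Dh_0(\theta)$. Put $z=(\log L)/L$. Taking the logarithm of $d=\rho\Delta$, we find
\[\ell=L\Lambda,\qquad\text{where }\Lambda(\theta,y,z):=1+\frac z{n+1}-y\log\Delta(\theta,y).\]
Therefore
\[\Big(\pi(x),\frac1\ell,\frac{\log\ell}\ell\Big)=\Big(\Pi,\ \frac y\Lambda,\ \frac{z+y\log\Lambda}\Lambda\Big).\]
As a function of independent variables $(\theta,y,z)$, the right-hand side is smooth. Its derivatives at $(\theta_0,0,0)$ are $(W_0,0,0)$, $(0,1,0)$ and $(0,0,1)$, so it is a local diffeomorphism. It follows that $\Lambda^{-\frac1{n+1}}\Delta^{-1}$ is a smooth function $F$ of $(\pi(x),1/\ell,(\log\ell)/\ell)$. We conclude that
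\[|u|=t=\rho L^{\frac1{n+1}}=d\,\ell^{\frac1{n+1}}F,\qquad F(\cdot,0,0)=\frac1{G(\cdot,0)}=\Big(\frac{n+1}K\Big)^{\frac1{n+1}}.\qedhere\]
\end{proof}

\section{Convergence of the expansion}\label{S6}

In this last section, $\alpha\in(0,1)$, $\kappa=1-\alpha$, and $\Om$ is uniformly convex with analytic boundary. Then $U=\Sp$ and $h_0$ is analytic. Since smooth solutions of analytic elliptic equations are analytic \cite{Mo}, $v$ is analytic for $0<t<T$. By Proposition \ref{conormal} and \eqref{veq}, all tangential derivatives of $v/t$, $v_t$ and $t^\alpha v_{tt}$ are bounded near $t=0$. In particular,
\begin{equation}\label{lim}
v_t(\cdot,t)\to v_t(\cdot,0)>0\quad\text{and}\quad W\to W_0\qquad\text{in }C^\infty(\Sp)\text{ as }t\to0.
\end{equation}

\begin{prop}[Uniform tangential analyticity]\label{analytic}
For small $t_1>0$, the map $\theta\mapsto v_t(\theta,\cdot)$ is real analytic from $\Sp$ to $C([0,t_1])$.
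\end{prop}

\begin{proof}
{\bf Step 1.} Function spaces. Let $H^j$ be the Sobolev spaces on $\Sp$, and fix $k=n+2$, so that $H^k\subset C^2$. Define
\[
\cZ^j=L^2\big((0,t_1),t^{-\alpha}dt;H^j\big),\qquad
\cY=\{\psi\in\cZ^{k+2}:\ t^\alpha\psi_{tt}\in\cZ^k,\ \psi(\cdot,0)=\psi(\cdot,t_1)=0\},
\]
with $\|\psi\|_\cY=\|\psi\|_{\cZ^{k+2}}+\|t^\alpha\psi_{tt}\|_{\cZ^k}$. Let $\omega=\int_0^{t_1}t^{-\alpha}dt$, which tends to $0$ with $t_1$. By the Cauchy--Schwarz inequality, $\psi_{tt}\in L^1((0,t_1);H^k)$ with norm at most $\omega^{1/2}\|\psi\|_\cY$. So $\psi\in C^1([0,t_1];H^k)$, and the boundary conditions give
\begin{equation}\label{emb}
\sup_t\big(\|\psi\|_{H^k}+\|\psi_t\|_{H^k}\big)\le2\omega^{1/2}\|\psi\|_\cY.
\end{equation}
Integrating in $t$, and interpolating between $\cZ^k$ and $\cZ^{k+2}$, we obtain
\begin{equation}\label{small}
\|\psi_t\|_{\cZ^k}+\|\psi\|_{\cZ^{k+1}}\le C\omega^{1/2}\|\psi\|_\cY,
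\end{equation}
with $C$ independent of $t_1$.

For $f,g\in H^{k+2}$ and $\psi\in\cY$, let $\tilde v=\psi+tg/t_1$ and
\[\mathcal G(f,g,\psi)=t^\alpha\tilde v_{tt}-\tilde v_t^{\,n+2}\det W[f-\tilde v].\]
The space $\cZ^k\cap L^\infty$ is a Banach algebra, because of the product estimate
\[\|f_1f_2\|_{H^k}\le C\big(\|f_1\|_{L^\infty}\|f_2\|_{H^k}+\|f_2\|_{L^\infty}\|f_1\|_{H^k}\big).\]
By \eqref{emb}, $\tilde v_t$ and the components of $W[f-\tilde v]$ belong to this algebra. Hence $\mathcal G$ is a continuous polynomial map from $H^{k+2}\times H^{k+2}\times\cY$ to $\cZ^k$. With $g_0=v(\cdot,t_1)$ and $\psi_0=v-tg_0/t_1\in\cY$, we have $\mathcal G(h_0,g_0,\psi_0)=0$.

\smallskip
\noindent{\bf Step 2.} We show that $\mathcal L=D_\psi\mathcal G(h_0,g_0,\psi_0)$ is an isomorphism from $\cY$ to $\cZ^k$ if $t_1$ is small. We have
\[
\mathcal L\psi=t^\alpha\psi_{tt}+a^{ij}W[\psi]_{ij}-(n+2)v_t^{\,n+1}(\det W)\,\psi_t,\qquad a^{ij}=v_t^{\,n+2}(\det W)\,W^{ij}.
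\]
By \eqref{lim}, $a^{ij}$ converges in $C^\infty(\Sp)$ to a positive definite tensor $a_0^{ij}$ as $t\to0$. Let
\[\mathcal L_0=t^\alpha\p_t^2-B,\qquad B\psi=\psi-\nabla_i(a_0^{ij}\nabla_j\psi).\]
By \eqref{small}, the norm of $\mathcal L-\mathcal L_0:\cY\to\cZ^k$ tends to $0$ with $t_1$. So it suffices to invert $\mathcal L_0$ with a bound independent of $t_1$.

The operator $B$ is elliptic, self-adjoint and positive, and $\|f\|_{H^j}\approx\|B^{j/2}f\|_{L^2}$. Expanding in its eigenfunctions reduces the problem to
\[t^\alpha y''-\lambda y=f,\qquad y(0)=y(t_1)=0,\]
where $\lambda\ge1$ and $f\in L^2(t^{-\alpha}dt)$. By the Lax--Milgram theorem, this has a unique solution in $H^1_0(0,t_1)$. It is $C^1$ up to the endpoints, since $y''\in L^1$. An integration by parts gives
\[\int_0^{t_1}t^{-\alpha}f^2=\int_0^{t_1}t^{-\alpha}(t^\alpha y'')^2+2\lambda\int_0^{t_1}(y')^2+\lambda^2\int_0^{t_1}t^{-\alpha}y^2.\]
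Multiplying by $\lambda^k$ and summing over the eigenfunctions yields the required bound.

\smallskip
\noindent{\bf Step 3.} Rotations as parameters. By the analytic implicit function theorem, the zeros of $\mathcal G$ near $(h_0,g_0,\psi_0)$ form the graph of an analytic map $\psi=\Psi(f,g)$. For $R\in SO(n)$, the triple $(h_0\circ R,\,g_0\circ R,\,\psi_0\circ R)$ is a zero of $\mathcal G$, and it depends continuously on $R$. Therefore
\[\psi_0\circ R=\Psi(h_0\circ R,\,g_0\circ R)\qquad\text{for $R$ near the identity}.\]
As $h_0$ and $g_0$ are analytic, the right-hand side is an analytic function of $R$ with values in $\cY$. By \eqref{emb}, $R\mapsto v_t(R\theta_0,\cdot)\in C([0,t_1])$ is analytic near the identity, for every $\theta_0\in\Sp$. To conclude, choose $R=R_\theta$ depending analytically on $\theta$ near $\theta_0$, with $R_\theta\theta_0=\theta$ and $R_{\theta_0}=I$.
\end{proof}

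\begin{proof}[Proof of Theorem \ref{thm1}(iv)]
Use the coordinates $\xi$ of \eqref{gnom} centered at $\theta_0=\nu(x_0)$. Set
\[
V_0=\phi^*(\cdot,0),\qquad V=V_0-\phi^*=\mu v,\qquad V_1=V_t(\cdot,0),\qquad E^*=t^\alpha V_{tt}.
\]
By \eqref{stareq}, $E^*=V_t^{n+2}\det(D^2V_0-D_\xi^2V)$. Hence, by Proposition \ref{analytic}, there is $\delta\in(0,1)$ such that $V_1$, $D^2V_0$, $D^2V_1$ and $E^*$ extend to bounded holomorphic functions on the polydisc $\{|\xi_i|<2\delta\}$. The extension of $E^*$ is continuous in $t\in[0,t_1]$.

\smallskip
\noindent{\bf Step 1.} A fixed point equation. For functions of $(\xi,t,z)$, define
\[
\cI_0E=t\int_0^1E(\xi,\lambda t,\lambda^\kappa z)\,d\lambda,\qquad
\cI_1E=z\int_0^1\lambda^{\kappa-1}E(\xi,\lambda t,\lambda^\kappa z)\,d\lambda.
\]
On the curve $z=t^\kappa$, these are $\int_0^tE\,d\tau$ and $\int_0^t\tau^{-\alpha}E\,d\tau$. So, on this curve, $V=tV_1+\cI_0\cI_1E^*$, and $E^*$ is a fixed point of
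\[
\mathcal T(E)=(V_1+\cI_1E)^{n+2}\det\big(D^2V_0-tD^2V_1-D_\xi^2\cI_0\cI_1E\big).
\]

\smallskip
\noindent{\bf Step 2.} Two Banach algebras. Let $N=\max\{|t|^\kappa,|z|\}$ and $0<\e<t_1^\kappa<1$. Let $\Sigma$ be one of the sets
\[
\Sigma_1=\{(t,z)\in\mathbb C^2:N\le\e\},\qquad \Sigma_2=\{(t,t^\kappa):0\le t\le\e^{1/\kappa}\}\subset\Sigma_1.
\]
Both are invariant under $(t,z)\mapsto(\lambda t,\lambda^\kappa z)$ for $0\le\lambda\le1$, and this map multiplies $N$ by $\lambda^\kappa$. Consider series $E=\sum_\beta E_\beta(t,z)\xi^\beta$, indexed by multi-indices $\beta$, whose coefficients are continuous on $\Sigma$, and holomorphic in the interior when $\Sigma=\Sigma_1$. Those with
\[\|E\|:=\sum_\beta\ \sup_\Sigma\ |E_\beta|\,\big(\delta\exp(-N/\e)\big)^{|\beta|}<\infty\]
form a Banach algebra $\mathcal B(\Sigma)$. By Cauchy's estimates, $V_1$ and the entries of $D^2V_0$ and $D^2V_1$ have norms bounded independently of $\e$. The same is true of $E^*$ in $\mathcal B(\Sigma_2)$.

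Suppose that $|E_\beta|\le A\exp(|\beta|N/\e)$ on $\Sigma$. Since $|t|,|z|\le N$ and $\lambda^{\kappa-1}\ge1$, we have, for $l=0,1$,
\[
|\cI_lE_\beta|\le AN\int_0^1\lambda^{\kappa-1}\exp\Big(\frac{|\beta|\lambda^\kappa N}\e\Big)d\lambda\le\frac{A\,\e}{\kappa\max\{|\beta|,1\}}\exp\Big(\frac{|\beta|N}\e\Big).
\]
The factor $1/|\beta|$ compensates for one derivative in $\xi$. Using $\exp(N/\e)\le3$, we get the operator bounds
\[\|\cI_l\|\le\frac\e\kappa,\qquad\|\p_{\xi_i}\cI_l\|\le\frac{3\e}{\kappa\delta}.\]
Moreover, $\p_{\xi_i}\p_{\xi_j}\cI_0\cI_1=(\p_{\xi_i}\cI_0)(\p_{\xi_j}\cI_1)$, and multiplication by $t$ has norm at most $\e$.

\smallskip
\noindent{\bf Step 3.} Conclusion. Choose $R_0$, independent of $\e$, larger than $\|E^*\|$ and $1+\|\mathcal T(0)\|$. By Step 2, the Lipschitz constant of $\mathcal T$ on the ball of radius $R_0$ is at most $C\e$, in either algebra. So, for small $\e$, $\mathcal T$ is a contraction of this ball into itself.

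Let $E$ be its fixed point in $\mathcal B(\Sigma_1)$. Then $E$ is holomorphic near $(\xi,t,z)=0$, and it is real for real arguments, since $\mathcal T$ preserves this property. The restriction of $E$ to $\Sigma_2$ is a fixed point in the ball of $\mathcal B(\Sigma_2)$, so it equals $E^*$. Therefore $v=tH(\theta,t,t^\kappa)$, where
\[H=\frac1\mu\Big(V_1(\xi)+\int_0^1(\cI_1E)(\xi,\lambda t,\lambda^\kappa z)\,d\lambda\Big)\]
is real analytic near $(\theta_0,0,0)$.

We now repeat the change of variables of Section \ref{S51} with this $H$. Since $h_0$, $d$ and $\pi$ are analytic, so are $\Delta$, $\Pi$ and $Y=\Delta^\kappa z$. The analytic inverse function theorem shows that $F$ is analytic near $(x_0,0)$.
\end{proof}

\end{document}
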